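\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}

\def\R{\mathbb{R}} \def\C{\mathbb{C}} \def\N{\mathbb{N}} \def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}} \def\K{\mathbb{K}} \def\one{\mathbf{1}}
\def\cD{\mathcal{D}} \def\cF{\mathcal{F}} \def\cG{\mathcal{G}}
\def\cI{\mathcal{I}} \def\cN{\mathcal{N}}
\def\wt{\widetilde} \def\eps{\varepsilon}
\DeclareMathOperator{\diag}{diag} \DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Res}{Res} \DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Imag}{Im} \DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Recovering invisible eigenvalues and potentials]{Recovering invisible eigenvalues and potentials of a quantum graph from few vertices}
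\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We identify the information on a Schr\"odinger operator with standard or $\delta$-type matching conditions on a compact metric graph with cycles that is contained in the Titchmarsh--Weyl function of a small vertex set $B$. The graph is simple, has no vertices of degree two outside $B$, and each edge lies on a path between two vertices of $B$. In a 2-connected graph of minimal degree at least three, any two vertices suffice. For edge lengths in an open set containing all rationally independent ones, and for \emph{all} integrable potentials, we show that the Titchmarsh--Weyl function of $B$ determines that of the whole vertex set. In particular it determines every eigenvalue with its multiplicity, including the eigenvalues which are not among its poles. Moreover, we describe all potentials with the same Titchmarsh--Weyl function and give a necessary and sufficient condition for uniqueness.
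\end{abstract}

\maketitle

\section{Introduction}

Schr\"odinger operators on metric graphs describe waves in thin branched structures; we refer to the monographs~\cite{BK13,K24}. Usually only a few points of such a structure are accessible, and a central task of inverse spectral theory on graphs is to find out what measurements at these points reveal about the rest.

For a set $B$ of vertices of a compact metric graph $G$ the measurements are encoded in the Titchmarsh--Weyl function $M_B$, which is given by
\begin{align}\label{eq:M}
 M_B(\mu)\big(\partial_\nu f(v)-\alpha_v f(v)\big)_{v\in B}=\big(f(v)\big)_{v\in B}.
\end{align}
Here $f$ runs through the continuous solutions of $-f''+qf=\mu f$ which satisfy the matching condition $\partial_\nu f(v)=\alpha_v f(v)$ at the vertices outside $B$. Equivalent data is the scattering matrix for leads attached to $B$.

On a tree, the Titchmarsh--Weyl function of the boundary determines the potential~\cite{AK08,B04,BW05,Y05}. Cycles cause two difficulties. First, there may be eigenfunctions which vanish on $B$, so-called scars, and their eigenvalues need not be poles of $M_B$. Rohleder~\cite{R15} asked how much of the spectrum can be recovered nevertheless. He showed that eigenvalues of large multiplicity are poles, and that all non-resonant eigenvalues are poles if $B$ contains the boundary and all proper core vertices. For the Laplacian and such large sets $B$ the invisible eigenvalues were characterized in~\cite{KR18}; for graphs with equal scattering data and different spectra see~\cite{FLS26}.

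Second, the methods for trees remove one edge after another and stop at a cycle. Kurasov~\cite{K09} recovered the potential on graphs with one cycle under a non-resonance condition; see also~\cite{AE25}. The results on several cycles that we know of require additional spectra~\cite{Y10}, variable magnetic fluxes~\cite{K23,K24}, enough observed vertices to dismantle the graph into trees~\cite{K24}, or a lattice with symmetric potentials~\cite{A24}. For an algebraic approach to general graphs see~\cite{BK22}.

The purpose of this paper is to settle both problems, without any restriction on the potential, for vertex sets whose size need not grow with the graph. We assume that $G$ is simple, that the vertices outside $B$ have degree at least three, and that each edge lies on a path joining two vertices of $B$. The edge lengths are known and belong to an open set which contains all rationally independent vectors. (For the Laplacian, such lengths can themselves be recovered from the spectrum~\cite{GS01,KN05}.) Our first main result, Theorem~\ref{thm:main}, states that $M_B$ then determines the Titchmarsh--Weyl function of \emph{all} vertices, and it lists explicitly the operators which share this function. It follows that $M_B$ determines the complete spectrum with multiplicities. Thus the eigenvalues of scars, though invisible as poles, are not lost. This is false for other sets $B$, even on a star.

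The second main result, Theorem~\ref{thm:potential}, decides for each single potential whether it is determined by $M_B$. It is not determined if and only if, on some cycle, all edges have a common Dirichlet eigenvalue whose eigenfunctions $\varphi_e$ satisfy $\prod_e|\varphi_e'(L_e)/\varphi_e'(0)|\neq1$. This replaces the non-resonance condition of~\cite{K09,R15} by a necessary and sufficient one, for any number of cycles.

The proof does not remove edges. The difference of two operators with the same $M_B$ solves a linear system for band-limited functions whose coefficients tend to exponential polynomials at high energy. The limit system is studied algebraically in Section~\ref{sec:free}, and a compactness argument in Section~\ref{sec:proof} transfers the result to arbitrary potentials. We borrow heights of subspaces from Diophantine approximation~\cite{SV90}, a F\o lner-type dimension count as in~\cite{E03}, and two tools from graph theory~\cite{CKL72,LEC67}. The argument yields uniqueness, but no reconstruction procedure.

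\section{Quantum graphs with $\delta$-matching conditions and their vertex matrices}\label{sec:prelim}

Throughout, $G$ is a finite, compact, connected metric graph without loops and multiple edges. Its vertex set is $V$, its edge set is $E$, and $e\in E$ is identified with $[0,L_e]$, running from $o(e)$ to $t(e)$. We put $L=(L_e)_{e\in E}$. Paths have no repeated vertices.

For real $q\in L^1(G)$ and $\alpha\in\R^V$ let $A$ be the selfadjoint operator $-\frac{d^2}{dx^2}+q$ in $L^2(G)$ acting on continuous functions with
\begin{align*}
 \partial_\nu f(v):=\sum_{t(e)=v}f_e'(L_e)-\sum_{o(e)=v}f_e'(0)=\alpha_vf(v),\quad v\in V.
\end{align*}
The standard conditions correspond to $\alpha=0$. A tilde marks the objects belonging to a second pair $(\wt q,\wt\alpha)$ on the same metric graph.

Consider the solutions of $-f''+q_ef=\mu f$ with initial data $(1,0)$ and $(0,1)$ at $0$. Let $c_e(\mu)$ and $s_e(\mu)$ be their values at $L_e$, and let $s_e'(\mu)$ be the derivative of the second one at $L_e$. Differentiation in $\mu$ is denoted by a dot. Define the \emph{vertex matrix}
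\begin{align*}
 N=\sum_{e\in E}N_e-\diag\alpha,\qquad N_e=\frac1{s_e}\begin{pmatrix}c_e&-1\\-1&s_e'\end{pmatrix}.
\end{align*}
Here and below, a $2\times2$ matrix attached to $e$ is indexed by $o(e),t(e)$ and extended by zero to $V\times V$. The matrix $N$ maps the vertex values of a continuous solution to $\partial_\nu f-\alpha f$. Hence the function in~\eqref{eq:M} is the block $M_B=(N^{-1})_{BB}$, and $M_V=N^{-1}$.

We use the following facts from Sturm--Liouville theory; see, e.g.,~\cite{FY01,PT87}. The function $s_e$ is entire of order $1/2$ and is determined by its zeros, the \emph{Dirichlet eigenvalues} of $e$. Moreover, $s_e/\wt s_e\to1$ as $\mu\to-\infty$. For an endpoint $v$ of $e$ the function $-N_{e,vv}$ is a meromorphic Herglotz function, and $N_{e,vv}(\mu)=\sqrt{-\mu}+o(1)$ as $\mu\to-\infty$. If $\varphi_e$ is the normalized real Dirichlet eigenfunction for $\lambda$, then
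\begin{align}\label{eq:rho}
 \rho_{e,v}(\lambda):=\Res_\lambda N_{e,vv}=\varphi_e'(v)^2,\qquad \rho_{e,o(e)}(\lambda)\,\rho_{e,t(e)}(\lambda)=\dot s_e(\lambda)^{-2}.
\end{align}
For other real $\lambda$ we have $\rho_{e,v}(\lambda)=0$. By Marchenko's theorem the function $\rho_{e,v}$ determines $q_e$. The next proposition is essentially known; cf.~\cite{K24}.

\begin{proposition}\label{prop:N}
The following assertions hold.
\begin{enumerate}
\item For each $\lambda\in\R$, $\dim\ker(A-\lambda)$ is the order of vanishing of $\det N\cdot\prod_es_e$ at $\lambda$. In particular, $N$ determines the spectrum of $A$ with multiplicities.
\item $N=\wt N$ holds if and only if $\alpha=\wt\alpha$, the potentials $q_e$ and $\wt q_e$ have the same Dirichlet eigenvalues for each $e$, and
\begin{align}\label{eq:balance}
 \sum_{e\ni v}\rho_{e,v}(\lambda)=\sum_{e\ni v}\wt\rho_{e,v}(\lambda),\quad v\in V,\ \lambda\in\R.
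\end{align}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $A_D$ be the operator with Dirichlet conditions at all vertices, and let $S(\mu)$ map vertex values to the corresponding solution. Green's formula gives
\begin{align*}
 (A-\mu)^{-1}-(A_D-\mu)^{-1}=S(\mu)N(\mu)^{-1}S(\overline\mu)^*,\qquad S(\overline\mu)^*S(\mu)=-\dot N(\mu).
\end{align*}
Taking traces, we obtain $-\tr(A-\mu)^{-1}=\tr(N^{-1}\dot N)+\sum_e\dot s_e/s_e$. Since $G$ is simple, the nonzero off-diagonal entries of $N$ are the functions $-1/s_e$. This proves~(i). For~(ii) note in addition that a meromorphic Herglotz function is determined up to a linear function by its poles and residues, and that $N_{vv}(\mu)=\deg(v)\sqrt{-\mu}-\alpha_v+o(1)$.
\end{proof}

\section{Recovering the spectrum and the potential from few vertices}\label{sec:results}

We begin with two examples. The first one shows that invisible eigenvalues can really be lost.

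\begin{example}\label{ex:star}
Let $G$ be a star with edges $e_1,e_2,e_3$ and $L_2>L_3$, and let $B$ consist of the outer vertex of $e_1$. For $j=2,3$ let $m_j$ be the Dirichlet-to-Neumann function of $e_j$ at the centre, with the matching condition imposed at the outer vertex. Then $M_B$ depends on $e_2$ and $e_3$ only through $m_2+m_3$.

For $\alpha=0$ and suitable constant potentials, $m_2$ and $m_3$ have the same lowest pole $\lambda_1$, while the second pole $\lambda_2$ of $m_2$ is smaller than that of $m_3$. Transfer the pole term at $\lambda_1$ from $m_3$ to $m_2$, and half of the pole term at $\lambda_2$ from $m_2$ to $m_3$. By the Gelfand--Levitan theory the new functions belong to new potentials and new strengths at the two outer vertices. The function $M_B$ is unchanged. But a scar exists precisely at the common poles of $m_2$ and $m_3$. By~\cite[Proposition~2.4]{R15}, the multiplicity of the eigenvalue $\lambda_1$ has dropped by one.
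\end{example}

\begin{example}\label{ex:K4}
Let $G$ be the equilateral complete graph on four vertices and let $|B|=2$. Exchanging the two other vertices permutes the potentials on the edges and preserves $M_B$. So some condition on the lengths is needed to recover even the Dirichlet eigenvalues of the edges.
\end{example}

\begin{definition}
A set $B\subset V$ is \emph{admissible} if each vertex outside $B$ has degree at least three and each edge lies on a path joining two distinct vertices of $B$.
\end{definition}

For instance, any two vertices of a 2-connected graph of minimal degree at least three form an admissible set. So does the boundary of the graph obtained by attaching pendant edges to two or more of its vertices. The following theorem is our first main result. Its proof occupies Sections~\ref{sec:free} and~\ref{sec:proof}.

\begin{theorem}\label{thm:main}
Let $B$ be admissible. There exists an open set $\Omega\subset(0,\infty)^E$ which depends only on the discrete graph and on $B$, contains all vectors with rationally independent entries, and has the following property. For $L\in\Omega$, all real $q,\wt q\in L^1(G)$ and all $\alpha,\wt\alpha\in\R^V$ the following are equivalent.
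\begin{enumerate}
\item $M_B=\wt M_B$.
\item $M_V=\wt M_V$.
\item $\alpha=\wt\alpha$, the potentials $q_e$ and $\wt q_e$ have the same Dirichlet eigenvalues for each edge $e$, and~\eqref{eq:balance} holds.
\end{enumerate}
\end{theorem}

Together with Proposition~\ref{prop:N} this answers the question of~\cite{R15} for admissible sets.

\begin{corollary}\label{cor:spectrum}
Let $B$ be admissible and $L\in\Omega$. If $M_B=\wt M_B$, then
\begin{align*}
 \dim\ker(A-\lambda)=\dim\ker(\wt A-\lambda)\quad\text{for all }\lambda\in\R.
\end{align*}
In particular, $M_B$ determines the number $\dim\ker(A-\lambda)-\rank\Res_\lambda M_B$ of linearly independent scars for each $\lambda$.
\end{corollary}

\begin{remark}
The set $\Omega$ has full measure. Being open, it also contains vectors with commensurate entries, for which the Laplacian on a graph with a cycle has infinitely many scars. We have no explicit description of $\Omega$. Admissibility cannot be dropped, by Example~\ref{ex:star}, but it is not always necessary: on a tree one boundary vertex may be left out~\cite{AK08}.
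\end{remark}

To formulate the second main result we refine the notion of a resonance from~\cite{R15}.

\begin{definition}
A \emph{resonance} is a pair $(C,\lambda)$, where $C$ is a cycle and $\lambda$ is a Dirichlet eigenvalue of each edge of $C$. Parametrize the edges of $C$ in the direction of the cycle. The resonance is \emph{neutral} if
\begin{align*}
 \prod_{e\in C}|\varphi_e'(L_e)|=\prod_{e\in C}|\varphi_e'(0)|.
\end{align*}
\end{definition}

\begin{theorem}\label{thm:potential}
Let $B$ be admissible, $L\in\Omega$, $\alpha\in\R^V$, and let $q\in L^1(G)$ be real. Then $(q,\alpha)$ is the only pair with the Titchmarsh--Weyl function $M_B$ if and only if every resonance of $q$ is neutral.
\end{theorem}

\begin{proof}
{\bf Step 1.} Let all resonances be neutral and let $M_B=\wt M_B$, so that Theorem~\ref{thm:main}~(iii) holds. Fix $\lambda\in\R$ and consider the subgraph formed by the edges having $\lambda$ as a Dirichlet eigenvalue. For such an edge $e=vw$ put $t_{e,v}=\wt\rho_{e,v}(\lambda)/\rho_{e,v}(\lambda)>0$. By~\eqref{eq:rho} and~\eqref{eq:balance},
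\begin{align}\label{eq:t}
 t_{e,v}t_{e,w}=1,\qquad\sum_{e\ni v}\rho_{e,v}(\lambda)(t_{e,v}-1)=0.
\end{align}
By neutrality there are numbers $p_v>0$ such that $\rho_e:=\rho_{e,v}(\lambda)/p_v$ is the same for both endpoints of each edge of the subgraph. Divide the second equation in~\eqref{eq:t} by $p_v$ and sum over $v$. This gives
\begin{align*}
 \sum_e\rho_e\big(t_{e,o(e)}+t_{e,o(e)}^{-1}-2\big)=0,
\end{align*}
so all $t_{e,v}$ equal one. Hence $\rho_{e,v}=\wt\rho_{e,v}$ for all $e$ and $v$, and $q=\wt q$.

{\bf Step 2.} Let $(C,\lambda)$ be a resonance which is not neutral. Let $e_1,\dots,e_p=e_0$ be the edges of $C$ in cyclic order and orientation, and write $\rho_i^o,\rho_i^t$ for the residues at the ends of $e_i$. Reversing the orientation if necessary, we have $\prod_i\rho_i^o/\rho_i^t<1$. Then the recursion
\begin{align*}
 x_i=\frac{\rho_i^o}{\rho_{i-1}^t}(x_{i-1}+1)
\end{align*}
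has a positive periodic solution, since one round is a contraction of $[0,\infty)$. The numbers $t_i=1+1/x_i>1$ satisfy
\begin{align}\label{eq:t2}
 \rho_i^o(t_i-1)+\rho_{i-1}^t(t_{i-1}^{-1}-1)=0.
\end{align}
On $e_i$ we apply the classical commutation formula (cf.~\cite{PT87}). With $\varphi=\varphi_{e_i}$ put $\vartheta(x)=1+(t_i-1)\int_0^x\varphi^2$ and $\wt q=q-2(\log\vartheta)''$. If $f$ solves the equation with $q$ at $\mu\neq\lambda$, then
\begin{align*}
 \wt f=f+\frac{(t_i-1)\varphi}{\vartheta}\cdot\frac{\varphi f'-\varphi'f}{\mu-\lambda}
\end{align*}
solves the equation with $\wt q$ and has the same values at the endpoints. Differentiating there, we find
\begin{align*}
 \wt N_{e_i}(\mu)=N_{e_i}(\mu)+(\mu-\lambda)^{-1}\diag\big(\rho_i^o(t_i-1),\,\rho_i^t(t_i^{-1}-1)\big).
\end{align*}
Let $\wt q=q$ outside $C$ and $\wt\alpha=\alpha$. Then $\wt q\neq q$, and $\wt N=N$ by~\eqref{eq:t2}.
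\end{proof}

We record two consequences.

\begin{corollary}
Let $B$ be admissible and $L\in\Omega$.
\begin{enumerate}
\item A potential which has no resonance, or which is symmetric about the midpoint of each edge, is determined by $M_B$ among all real integrable potentials.
\item All real integrable potentials are determined by $M_B$ if and only if $G$ is a tree.
\end{enumerate}
\end{corollary}

\begin{proof}
For symmetric potentials $|\varphi_e'(0)|=|\varphi_e'(L_e)|$, which gives~(i). A tree has no resonances. On a cycle, suitable constant potentials produce a neutral resonance. The commutation formula, applied to just one of its edges, keeps the resonance and destroys its neutrality.
\end{proof}

\section{The linearized problem at high energy}\label{sec:free}

In this section $B$ is admissible, $|E|\geq2$, and $L$ has rationally independent entries. We treat the exponentials $z_e=e^{ikL_e}$ as independent variables and work over the field $\K=\C(z_e:e\in E)$. Unit vectors are denoted by $\one_e$ or $\one_v$. Put
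\begin{align*}
 W_e=\begin{pmatrix}1&z_e\\z_e&1\end{pmatrix},\qquad
 \Lambda_e=\begin{pmatrix}1&-z_e\\-z_e&1\end{pmatrix}W_e^{-1}=\frac1{1-z_e^2}\begin{pmatrix}1+z_e^2&-2z_e\\-2z_e&1+z_e^2\end{pmatrix}.
\end{align*}
For $q=0$ we have $N_e(k^2)=-ik\Lambda_e$. The matrix $W_e$ maps the amplitudes of the waves leaving the two ends of $e$ to the vertex values. A perturbation is described by a vector $Y=(F_e^o,F_e^t,f_e^+,f_e^-)_{e\in E}\in\K^{4|E|}$ through
\begin{align}\label{eq:X}
 X_e=W_e^{-1}\begin{pmatrix}F_e^o&z_ef_e^+\\z_ef_e^-&F_e^t\end{pmatrix}W_e^{-1},\qquad X=\sum_eX_e.
\end{align}
Let $\cN$ be the space of solutions $Y$ of
\begin{align}\label{eq:lin}
 (\Lambda^{-1}X\Lambda^{-1})_{BB}=0,\qquad\Lambda=\sum_e\Lambda_e.
\end{align}
This equation says that $u^\top Xu'=0$ whenever $\Lambda u$ and $\Lambda u'$ vanish outside $B$. So $\cN$ does not change if we \emph{add $\frac12$ to $\Lambda_{vv}$ for each $v\in B$}, and we do so in the remainder of this section.

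The space $\cN$ contains the \emph{gauge solutions}
\begin{align}\label{eq:gauge}
 X_e=g_e+\xi\Lambda_e+\Lambda_e\eta.
\end{align}
Here $g_e,\xi,\eta$ are diagonal matrices, $g_e$ is supported on the endpoints of $e$, $\sum_eg_e=0$, and $\xi,\eta$ vanish on $B$. If all $X_e$ vanish, then the off-diagonal entries and the connectedness of $G$ give $\xi=\eta=0$, and then $g_e=0$. Hence the gauge solutions form a subspace $\cG$ of dimension
\begin{align*}
 m=2|E|+|V|-2|B|.
\end{align*}

We give $F_e^o,F_e^t$ the weight $\beta=2\cdot\one_e$ and $f_e^\pm$ the weight $\beta=0$. These weights and $L$ define the height $h$ of a subspace of $\K^{4|E|}$; see Appendix~\ref{app:height}. Put
\begin{align}\label{eq:flip}
 Y_e^\vee(z)=\big(z_e^2F_e^t(1/z),\,z_e^2F_e^o(1/z),\,f_e^-(1/z),\,f_e^+(1/z)\big).
\end{align}
Then $X_e^\vee(z)=X_e(1/z)$. Since $\Lambda_e(1/z)=-\Lambda_e(z)$, the map $Y\mapsto Y^\vee$ preserves $\cN$. It also preserves heights.

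The aim of this section is the following proposition.

\begin{proposition}\label{prop:free}
Let $\cF\neq\{0\}$ be a subspace of $\cN$ with $h(\cF)\leq0$. Then $h(\cF)=0$ and $\dim\cF\leq m$.
\end{proposition}

We will restrict $\cF$ to rational curves. Given integers $n_i\geq0$, a \emph{section} is a vector of polynomials $Y_i(\zeta)$ with $\deg Y_i\leq n_i$.

\begin{lemma}\label{lem:RR}
Let $P(\zeta)$ be a decomposable $s$-vector with polynomial coordinates such that $\deg P_I\leq\sum_{i\in I}n_i$ for all $I$ and $P(0)\neq0$. Assume that no nontrivial section in the $\C(\zeta)$-subspace represented by $P$ vanishes at $0$. Then $\deg P_I=\sum_{i\in I}n_i$ for some $I$. Moreover, if $P(0)=Y_0^1\wedge\dots\wedge Y_0^s$, then this subspace contains sections $Y^l$ with $Y^l(0)=Y_0^l$ and $P=Y^1\wedge\dots\wedge Y^s$.
\end{lemma}

\begin{proof}
The vector $P$ defines a subbundle of rank $s$ of $\bigoplus_i\mathcal O(n_i)$ on $\mathbb P^1$. Its degree $d$ is the number of zeros of $P$, including those at infinity. By the Riemann--Roch theorem it has at least $s+d$ independent sections, and by assumption they inject into the fibre at $0$. So $d=0$, and evaluation at $0$ is bijective. Both $P$ and $Y^1\wedge\dots\wedge Y^s$ are sections of the determinant bundle, which is trivial, and they agree at $0$.
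\end{proof}

On the curves we use, the variables $z_e$ pass from $0$ to $\infty$ in groups, and $\Lambda_e$ passes from $I$ to $-I$. The limit of $\Lambda_{vv}$ vanishes when exactly half of the edges at $v$ have passed, much as at the balanced vertices of~\cite{DP11}. The next definition avoids this.

\begin{definition}
A \emph{schedule} is an ordered partition of $E$ into paths $\pi_1,\dots,\pi_J$ with the following properties.
\begin{enumerate}
\item For $v\notin B$, no union $\pi_1\cup\dots\cup\pi_j$ contains exactly half of the edges at $v$.
\item Each interior vertex of $\pi_j$ lies outside $B$ and has equally many edges in $\pi_1\cup\dots\cup\pi_{j-1}$ and in $\pi_{j+1}\cup\dots\cup\pi_J$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:schedule}
For each edge $e_0$ there is a schedule with $\pi_J=\{e_0\}$.
\end{lemma}

This is trivial if all vertices outside $B$ have odd degree. The general case is proved in Appendix~\ref{app:graph}.

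Now fix a schedule and a vector $\nu\in\N^E$ whose sums over distinct subsets of $E$ are distinct. Fix also rationally independent numbers $0<\omega_1<\dots<\omega_J$, and unimodular numbers $\theta_e$ which are algebraically independent over $\Q$. For $0<\tau<1$ consider the curve
\begin{align}\label{eq:curve}
 z_e=\theta_e\zeta_j^{\nu_e}\quad(e\in\pi_j),\qquad\zeta_j=\tau^{\omega_j}\zeta,
\end{align}
and sections with $n_i=\beta_i\cdot\nu$. Write the components of a section $Y$ that belong to $\pi_j$ as polynomials in $\zeta_j$, and let $\|Y\|_\tau$ be the largest modulus of all coefficients so obtained.

\begin{lemma}\label{lem:apriori}
There is a constant $C$ such that, for all small $\tau$, each section which solves~\eqref{eq:lin} on the curve~\eqref{eq:curve} satisfies $\|Y\|_\tau\leq C|Y(0)|$.
\end{lemma}

\begin{proof}
Otherwise there are a sequence $\tau\to0$ and solutions with $\|Y\|_\tau=1$ and $Y(0)\to0$ whose coefficients converge. In particular $f_e^\pm\to0$. Let $j$ be the first index for which the limit does not vanish on $\pi_j$. In what follows $\zeta_j$ ranges over an arbitrary compact annulus in $\C\setminus\{0\}$.

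{\bf Step 1.} We first localize the equation on $\pi_j$. For $e\in\pi_i$ with $i\neq j$ put $\ell_e=\nu_e|\omega_i-\omega_j|$. If $i>j$, then $|z_e|\asymp\tau^{\ell_e}$ and $F_e^o,F_e^t\to0$, because $Y(0)\to0$. If $i<j$, then $|z_e|^{-1}\asymp\tau^{\ell_e}$ and $z_e^{-2}F_e^o,z_e^{-2}F_e^t\to0$, by the choice of $j$. By~\eqref{eq:X} and~\eqref{eq:flip}, in both cases
\begin{align}\label{eq:small}
 X_{e,vv}=o(1),\qquad X_{e,vw}=o(\tau^{\ell_e})\quad(v\neq w).
\end{align}
Moreover, $\Lambda_e\to I$ for $i>j$ and $\Lambda_e\to-I$ for $i<j$. The off-diagonal entries of $\Lambda_e$ are $\tau^{\ell_e}(c\,\zeta_j^{\pm\nu_e}+o(1))$ with a constant $c\neq0$.

Let $d_v$ be the number of edges at $v$ in later paths minus the number in earlier paths, plus $\frac12$ if $v\in B$. Let $U$ be the vertex set of $\pi_j$ and $O=V\setminus U$. By the definition of a schedule, $d_v\neq0$ on $O$, $d_v=0$ at the interior vertices of $\pi_j$, and $d_v\neq\pm1$ at its endpoints. Thus $\Lambda_{OO}$ tends to an invertible diagonal matrix.

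Let $H:\C^U\to\C^V$ have the blocks $I$ and $-\Lambda_{OO}^{-1}\Lambda_{OU}$, and put $R=(H^\top\Lambda H)^{-1}$. For a fixed $a\in B$ the Schur complement formula gives
\begin{align*}
 \Lambda^{-1}\one_a=u^0+HR\psi,\qquad\psi=H^\top\one_a,
\end{align*}
where $u^0$ vanishes on $U$ and equals $\Lambda_{OO}^{-1}(\one_a|_O)$ on $O$.

Measure distances with the edge lengths $\ell_e$, where $\ell_e=0$ on $\pi_j$, and put $d=\dist(a,U)$. The Neumann series shows that $u^0(v)=O(\tau^{\dist(a,v)})$ and that row $v$ of $H$ is $O(\tau^{\dist(v,U)})$. Distinct subsets of $E\setminus\pi_j$ have distinct total lengths. So there is a unique shortest path from $a$ to its first vertex $x$ in $U$, and
\begin{align*}
 \psi=\tau^d\big(c\,\zeta_j^p\one_x+o(1)\big)\quad\text{with some }c\neq0,\ p\in\Z.
\end{align*}
By~\eqref{eq:small}, $(u^0)^\top(X+X^\top)H=o(\tau^d)$. Outside a finite set of $\zeta_j$ we also have, locally uniformly,
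\begin{align*}
 R\to R^0=\Big(\sum_{e\in\pi_j}\Lambda_e+\diag(d_v)_{v\in U}\Big)^{-1},\qquad H^\top XH\to X^0=\sum_{e\in\pi_j}\lim X_e.
\end{align*}
Hence the $(a,a)$ entry of~\eqref{eq:lin} yields
\begin{align*}
 \tau^{-2d}(u^0)^\top Xu^0\to-c^2\zeta_j^{2p}(R^0X^0R^0)_{xx}
\end{align*}
outside that finite set. The left-hand side involves no edge of $\pi_j$ and is holomorphic on the whole annulus. By the maximum principle, the rational function $(R^0X^0R^0)_{xx}$ has no pole in $\C\setminus\{0\}$. At $0$ and at $\infty$ the matrix $R^0$ has a finite limit. The matrix $X^0$ vanishes at $0$ and is bounded at $\infty$. Therefore $(R^0X^0R^0)_{xx}=0$ identically.

{\bf Step 2.} We deduce that the limit of $Y$ vanishes on $\pi_j$, which is a contradiction. Put $u=R^0\one_x$; then $u(x)\not\equiv0$. The vertex $x$ divides $\pi_j$ into one or two branches. Consider a branch with edges $e_1,\dots,e_n$, oriented away from $x$ and ending at $w$. Write $z_i=z_{e_i}$ and
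\begin{align*}
 Z=z_1\cdots z_n,\qquad r=\frac{1-d_w}{1+d_w}\in\Q\setminus\{0\}.
\end{align*}
Since $d_v=0$ at the interior vertices, waves are reflected only at $w$, and the amplitudes of $u$ on $e_i$ are
\begin{align*}
 \frac{u(x)}{1+rZ^2}\,\big(z_1\cdots z_{i-1},\ rZz_{i+1}\cdots z_n\big).
\end{align*}
The contribution of the branch to $u^\top X^0u=0$ is thus $u(x)^2\Phi/(1+rZ^2)^2$, where
\begin{align*}
 \Phi=\sum_{i=1}^n\Big(F_{e_i}^o\,(z_1\cdots z_{i-1})^2+F_{e_i}^t\,(rZz_{i+1}\cdots z_n)^2\Big)
\end{align*}
is formed with the limit polynomials. The denominators of two branches have no common zero, because the $\theta_e$ are algebraically independent. So each fraction $\Phi/(1+rZ^2)^2$ has no finite pole. It is bounded at $\infty$ and vanishes at $0$, whence $\Phi=0$. The polynomials $F_e^o,F_e^t$ have exponents in $(0,2\nu_e]$, so the $2n$ summands of $\Phi$ have pairwise disjoint sets of exponents. Hence all of them vanish.
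\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:free}]
Let $s=\dim\cF$. Represent $\cF$ by an $s$-vector $P$ whose coordinates are coprime Laurent polynomials. Multiply it by a monomial so that the minimum of $n\cdot L$ over all exponents $n$ is zero. By rational independence this minimum is attained only at $n=0$, and the constant term $P_0$ of $P$ is nonzero. By~(H1) in Appendix~\ref{app:height}, the assumption $h(\cF)\leq0$ means that $n\cdot L\leq\beta_I\cdot L$ for all exponents $n$ of $P_I$.

The Pl\"ucker relations, and the vanishing of the contraction of $P$ with each equation in~\eqref{eq:lin}, are rational identities. They persist on the curves used below, on which $\Lambda$ is generically invertible.

{\bf Step 1.} We show that $h(\cF)=0$ and that
\begin{align}\label{eq:box}
 0\leq n_e\leq(\beta_I)_e\quad\text{for all }e\text{ and all exponents }n\text{ of }P_I.
\end{align}
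Choose $\nu\in\N^E$ in a direction so close to $L$ that $n\cdot\nu$ and $n\cdot L$ have the same sign for finitely many integer vectors $n$: the differences of exponents of $P$, their differences with the $\beta_I$, and the elements of $\{0,\pm1\}^E$. Fix an edge $e_0$ and a schedule with $\pi_J=\{e_0\}$.

On the curve~\eqref{eq:curve}, $P$ becomes a polynomial in $\zeta$ with $\deg P_I\leq\beta_I\cdot\nu$ and with the value $P_0$ at $\zeta=0$. By Lemma~\ref{lem:apriori}, Lemma~\ref{lem:RR} applies for small $\tau$. It shows first that some $P_I$ has the exponent $\beta_I$, so that $h(\cF)=0$. It shows also that $P=Y^1\wedge\dots\wedge Y^s$ with solutions whose values at $0$ do not depend on $\tau$. By Lemma~\ref{lem:apriori} these are bounded on $|\zeta|=1$ as $\tau\to0$, and hence so is $P$. Distinct exponents of $P$ give distinct powers of $\zeta$, so each monomial of $P$ is bounded. This means
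\begin{align*}
 \sum_{j=1}^J\omega_j\sum_{e\in\pi_j}n_e\nu_e\geq0.
\end{align*}
As $\omega_J$ can be arbitrarily large, $n_{e_0}\geq0$. The upper bound in~\eqref{eq:box} follows by applying this to $\cF^\vee$, whose coordinates are $\pm z^{\beta_I}P_I(1/z)$ up to their order.

Thus $P$ is a polynomial with $P(0)=P_0\neq0$. For $z$ near $0$ it represents an $s$-dimensional subspace $\cF(z)\subset\C^{4|E|}$ which depends holomorphically on $z$. It remains to show $\dim\cF(0)\leq m$.

{\bf Step 2.} Fix $Y_0\in\cF(0)$ and extend it to a holomorphic vector $Y(z)\in\cF(z)$. The numbers
\begin{align*}
 g_{e,v}=X_{e,vv}(0),\qquad y_{vw}=(X_{vw}/\Lambda_{vw})(0)\quad(v,w\text{ adjacent})
\end{align*}
are linear coordinates of $Y_0$. Indeed, $g_{e,o(e)}=F_e^o$ and $g_{e,t(e)}=F_e^t$, and the two values of $y$ on $e$ are $(F_e^o+F_e^t-f_e^\pm)/2$. Put
\begin{align*}
 D_v=\Lambda_{vv}(0),\qquad\kappa_v=\frac1{D_v}\sum_{e\ni v}g_{e,v},\qquad\widehat y_{vw}=y_{vw}-\frac{\kappa_v+\kappa_w}2.
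\end{align*}
For an oriented path $\gamma$ let $\widehat y(\gamma)$ be the sum of $\widehat y_{vw}$ along $\gamma$. Let $\sigma(\gamma)$ be the sum of the symmetric quantities $\sigma_{vw}=\widehat y_{vw}+\widehat y_{wv}$.

Let $\gamma$ be a path from $a\in B$ to $b\in B$, possibly trivial. Expand $(\Lambda+\eps X)^{-1}_{ab}$ into walks from $a$ to $b$. Each off-diagonal entry is divisible by the corresponding $z_e$, so only $\gamma$ contributes to the Taylor coefficient of $\prod_{e\in\gamma}z_e$. This coefficient is
\begin{align*}
 \prod_{vw\in\gamma}2(1+\eps y_{vw})\Big/\prod_{v\in\gamma}D_v(1+\eps\kappa_v).
\end{align*}
By~\eqref{eq:lin} its derivative at $\eps=0$ vanishes. Therefore
\begin{align}\label{eq:paths}
 \kappa_a=0\ \text{ for }a\in B,\qquad\widehat y(\gamma)=0\ \text{ for each path $\gamma$ with endpoints in }B.
\end{align}

{\bf Step 3.} Let a path from $a\in B$ to $b\in B$ pass through $v\notin B$, and let $\gamma$ and $\gamma'$ be its parts before and after $v$. Assume that $v$ has a neighbour $w$ which is not on the path. We claim that
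\begin{align}\label{eq:half}
 \sigma(\gamma)=\sigma(\gamma')=0.
\end{align}

Let $e=vw$, oriented from $v$ to $w$. Give the variables on the path small nonzero values, put $z_e=\zeta$, and set all other variables equal to zero. By~\eqref{eq:box}, the degree bounds of Lemma~\ref{lem:RR} hold on this line for sections in which $F_e^o,F_e^t$ have degree at most two and all other components are constant.

The amplitudes of $\Lambda^{-1}\one_a$ on $e$ are a nonzero multiple of $(1,r\zeta)$, where $r=(2-D_w)/D_w$. Here $r\neq0$, since $D_w\geq3$ or $D_w\notin\Z$. A section which solves~\eqref{eq:lin} and vanishes at $0$ therefore satisfies $F_e^o+r^2\zeta^2F_e^t=0$, and it is trivial. By Lemma~\ref{lem:RR}, each vector in the fibre of $\cF$ at $\zeta=0$ extends to a section which solves~\eqref{eq:lin}.

For such a section put $\Lambda^\eps=\Lambda+\eps X$ and $R^\eps=(\Lambda^\eps)^{-1}$. The block of $\Lambda^\eps$ on the vertices of $\gamma$ other than $v$ is tridiagonal, independent of $\zeta$, and coupled to the rest only through $v$. Eliminating it gives
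\begin{align*}
 \partial_\zeta R^\eps_{aa}=K_\gamma^\eps\,\partial_\zeta R^\eps_{vv},\qquad
 K_\gamma^\eps=\prod_{xx'\in\gamma}\Lambda^\eps_{xx'}\Lambda^\eps_{x'x}\Big/\big(\det\Lambda^\eps|_{\gamma\setminus\{v\}}\big)^2,
\end{align*}
and likewise for $b$ and $\gamma'$. At $\eps=0$ the function $R^\eps_{vv}$ is not constant, as $r\neq0$, and $\partial_\eps R^\eps_{aa}=\partial_\eps R^\eps_{bb}=0$. Hence
\begin{align*}
 \partial_\eps\log K^\eps_\gamma=\partial_\eps\log K^\eps_{\gamma'}\quad\text{at }\eps=0.
\end{align*}
This is a linear relation which holds on the whole fibre of $\cF$ at $\zeta=0$. Let the variables on the path tend to zero and apply it to $Y(z)$. In the limit, using $\kappa_a=\kappa_b=0$, we get $\sigma(\gamma)+\kappa_v=\sigma(\gamma')+\kappa_v$. Since $\sigma(\gamma)+\sigma(\gamma')=0$ by~\eqref{eq:paths}, the claim follows.

{\bf Step 4.} Let $e=vw$ be any edge. Among the paths through $e$ with distinct endpoints in $B$ choose one with the fewest edges. It consists of a path $\gamma$ ending at $v$, the edge $e$, and a path $\gamma'$ starting at $w$. We show $\sigma(\gamma)=0$.

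If $v\in B$, then $\gamma$ is trivial. Otherwise $v$ has a third neighbour $x$, and $x\notin\gamma$ by minimality. If $x\notin\gamma'$, then~\eqref{eq:half} applies directly. If $x\in\gamma'$, it applies to the path which follows $\gamma$, the edge $vx$, and the rest of $\gamma'$, since this path avoids the neighbour $w$. In the same way $\sigma(\gamma')=0$, and~\eqref{eq:paths} gives $\sigma_{vw}=0$. So $\widehat y$ is antisymmetric.

By Lemma~\ref{lem:order} we can order $V$ so that each vertex outside $B$ has a smaller and a larger neighbour. Let $p_v$ be the value of $\widehat y$ on an increasing path from $v$ to $B$. Prepending an increasing path from $B$ to $v$ and using~\eqref{eq:paths}, we see that $p_v$ is well defined and vanishes on $B$. Clearly $\widehat y_{vw}=p_v-p_w$ for adjacent $v<w$, and hence for all adjacent $v,w$.

Now $\xi_v=\kappa_v/2+p_v$ and $\eta_v=\kappa_v/2-p_v$ vanish on $B$ and satisfy
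\begin{align*}
 y_{vw}=\xi_v+\eta_w,\qquad\sum_{e\ni v}(g_{e,v}-\xi_v-\eta_v)=0.
\end{align*}
Thus $Y_0$ is the value at $0$ of a gauge solution~\eqref{eq:gauge} with constant parameters. These values form a space of dimension at most $m$, and so $s\leq m$.
\end{proof}

\section{The inverse problem for arbitrary potentials}\label{sec:proof}

For a compact interval $S$ let $PW(S)$ be the space of functions $\int_Sf(t)e^{ikt}\,dt$ with $f\in L^2(S)$, equipped with the norm of $L^2(\R)$. The next lemma turns the absence of polynomial solutions into an estimate.

\begin{lemma}\label{lem:Folner}
Let $|E|\geq2$, let $L$ have rationally independent entries, and let $\beta_i\in\N_0^E$ and $\delta>0$. Let $\cD^0(z)$ be a matrix of Laurent polynomials. Assume that $\cD^0y=0$ has no nontrivial solution in Laurent polynomials such that all exponents $n$ of $y_i$ satisfy
\begin{align}\label{eq:slab}
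 -\delta\leq n\cdot L\leq\beta_i\cdot L+\delta.
\end{align}
Then for each $L'$ in a neighbourhood of $L$ there is a constant $C$ with
\begin{align*}
 \|y\|_{L^2(\R)}\leq C\big\|\cD^0(e^{ikL'})\,y\big\|_{L^2(\R)}\quad\text{for all }y\in\bigoplus_iPW\big([-\tfrac\delta4,\beta_i\cdot L'+\tfrac\delta4]\big).
\end{align*}
\end{lemma}

\begin{proof}
Let $\cI$ be the set of pairs $(i,n)$ satisfying~\eqref{eq:slab}. For a formal series $y$ supported in $\cI$, each coefficient $(\cD^0y)_j(n)$ is a linear form in finitely many variables $y_i(n')$. Fix an edge $e_1$, and let $\cI_R\subset\cI$ be the finite set given by $|n_e|\leq R$ for all $e\neq e_1$.

By assumption, the restrictions of our forms to $\C^{\cI_R}$ span the dual of this space. Only $O(R^{|E|-2})$ of the forms involve variables both in $\cI_R$ and in $\cI\setminus\cI_R$. Hence the forms involving only variables in $\cI_R$ span a subspace of codimension $O(R^{|E|-2})$.

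Fix $i$ and an open interval $S\subset[-\delta,\beta_i\cdot L+\delta]$ of length $\delta/2$. By Weyl's equidistribution theorem, at least $cR^{|E|-1}$ pairs $(i,n)\in\cI_R$ satisfy $n\cdot L\in S$, with some $c>0$. For large $R$ we thus obtain a finite identity
\begin{align}\label{eq:cert}
 \sum_{n\cdot L\in S}a_n\,y_i(n)=\sum_{j,n}b_{j,n}\,(\cD^0y)_j(n),
\end{align}
in which not all $a_n$ vanish and which is valid for all series supported in $\cI$. Cover each interval $S_i=[-\delta/3,\beta_i\cdot L+\delta/3]$ by finitely many such $S$. Altogether only finitely many exponents occur in these identities.

Now let $L'$ be close to $L$, and let $y$ be as in the statement, with inverse Fourier transform $f$. Then $f_i$ is supported in $S_i$. Multiplication by $z^n$ corresponds to translation by $n\cdot L'$. Let $g$ be the inverse Fourier transform of $\cD^0(e^{ikL'})y$. For $|t|\leq\delta/2$ we have $f_l(t+n\cdot L')=0$ for each of the finitely many pairs $(l,n)\notin\cI$ which occur. So~\eqref{eq:cert} gives
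\begin{align*}
 \sum_na_nf_i(t+n\cdot L')=\sum_{j,n}b_{j,n}\,g_j(t+n\cdot L')\quad\text{for almost all }|t|\leq\delta/2.
\end{align*}
Among the $n$ with $a_n\neq0$ there is a unique one maximizing $n\cdot L'$, and this maximum lies in $S$. Solving for that term expresses $f_i$ on $S$ through translates of $g$ and values of $f_i$ further to the left. Consequently there are $C,\gamma>0$ such that
\begin{align*}
 \|f_i\|_{L^2(-\infty,x+\gamma)}\leq C\big(\|f_i\|_{L^2(-\infty,x)}+\|g\|\big),\quad x\in\R.
\end{align*}
Finitely many applications of this inequality prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assertions~(ii) and~(iii) are equivalent by Proposition~\ref{prop:N}, and~(ii) implies~(i). If $|E|=1$, then $B=V$. So let $|E|\geq2$; we construct $\Omega$ and show that~(i) implies~(ii).

{\bf Step 1.} We write~(i) as a linear system. Let $\mu=k^2$ and $z_e=e^{ikL_e}$, and put $\alpha_v'=\alpha_v/\deg v$. Define the Cauchy data of a solution at the two ends of $e$ as
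\begin{align*}
 \Big(f(0),\frac{f'(0)+\alpha'_{o(e)}f(0)}{-ik}\Big)\quad\text{and}\quad\Big(f(L_e),\frac{f'(L_e)-\alpha'_{t(e)}f(L_e)}{-ik}\Big).
\end{align*}
The matrix $T_e(k)$ mapping the first to the second has determinant one and is holomorphic except for a possible pole at $0$. For $|k|\geq1$ the standard estimates give
\begin{align}\label{eq:asymp}
 T_e=T_e^0+O\Big(\frac{e^{L_e|\Imag k|}}{|k|}\Big),\qquad T_e^0=\frac12\begin{pmatrix}z_e^{-1}+z_e&z_e^{-1}-z_e\\z_e^{-1}-z_e&z_e^{-1}+z_e\end{pmatrix}.
\end{align}
Omitting the index $e$ in the entries of $T_e$, we now put
\begin{align*}
 \Lambda_e=\frac1{T_{12}}\begin{pmatrix}T_{11}&-1\\-1&T_{22}\end{pmatrix},\quad
 C_e^o=\begin{pmatrix}1&0\\T_{11}&T_{12}\end{pmatrix}Q,\quad
 C_e^t=\begin{pmatrix}T_{22}&-T_{12}\\1&0\end{pmatrix}Q,
\end{align*}
where $Q=\left(\begin{smallmatrix}1&1\\-1&1\end{smallmatrix}\right)$. Then $\Lambda=\sum_e\Lambda_e$ equals $N/(-ik)$. Up to the constant factor $Q$, the matrices $C_e^o$ and $C_e^t$ map the Cauchy data at one end to the two vertex values. To a family of $2\times2$ matrices $X_e$ we assign the vector $Z$ with the $8|E|$ components
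\begin{align}\label{eq:Z}
 Z_e=\big(z_e(\wt C_e^t)^\top X_eC_e^o,\ z_e(\wt C_e^o)^\top X_eC_e^t\big).
\end{align}
Each component of $Z_e$ gets the weight $2\cdot\one_e$.

Consider the conditions that $Z$ is of the form~\eqref{eq:Z} and that $X=\sum_eX_e$ satisfies
\begin{align}\label{eq:pert}
 (\wt\Lambda^{-1}X\Lambda^{-1})_{BB}=0.
\end{align}
They are linear in $Z$. The coefficients are rational in the $z_e$ and the entries of the $T_e,\wt T_e$, with denominators that do not vanish identically in the \emph{free case} $T_e=\wt T_e=T_e^0$. Clearing the denominators, we obtain equations with polynomial coefficients, which we call the \emph{basic equations}.

In the free case $C_e^o=W_e\diag(1,z_e^{-1})$ and $C_e^t=W_e\diag(z_e^{-1},1)$. In the coordinates~\eqref{eq:X} we then have
\begin{align}\label{eq:embed}
 Z_e=\left(\begin{pmatrix}F_e^o&f_e^+\\z_e^2f_e^-&F_e^t\end{pmatrix},\begin{pmatrix}F_e^o&z_e^2f_e^+\\f_e^-&F_e^t\end{pmatrix}\right).
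\end{align}
The map $Y\mapsto Z$ is isometric for all the norms in Appendix~\ref{app:height}. By~(H2) it identifies the solutions of the free basic equations over $\K$ with $\cN$, and it preserves heights.

Next consider the families
\begin{align}\label{eq:pgauge}
 X_e=g_e+\xi\Lambda_e+\wt\Lambda_e\eta
\end{align}
with constant diagonal matrices $g_e,\xi,\eta$. As a bilinear form in two solutions, such an $X_e$ is a sum of two constant bilinear forms, one in the Cauchy data at each end of $e$. In~\eqref{eq:Z} the two solutions are described by their data at opposite ends. So each term contains only one of $T_e^{\pm1},\wt T_e^{\pm1}$, and the components of $z_e^{-1}Z_e$ are \emph{linear} in the entries of $T_e$ and $\wt T_e$. By~\eqref{eq:asymp},
\begin{align}\label{eq:growth}
 Z_e(k)=O\big(1+e^{-2L_e\Imag k}\big),\quad|k|\geq1.
\end{align}
If $\sum_eg_e=0$ and $\xi,\eta$ vanish on $B$, then~\eqref{eq:pgauge} solves~\eqref{eq:pert}. A basis of these parameters gives solutions $\Gamma_1,\dots,\Gamma_m$ of the basic equations. As after~\eqref{eq:gauge}, they are linearly independent over the meromorphic functions. In the free case they span $\cG$.

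The family $X_e=\Lambda_e-\wt\Lambda_e$ is also of the form~\eqref{eq:pgauge}. Denote its vector by $Z^*$. Since
\begin{align*}
 \wt\Lambda^{-1}(\Lambda-\wt\Lambda)\Lambda^{-1}=\wt\Lambda^{-1}-\Lambda^{-1},
\end{align*}
assertion~(i) says that $Z^*$ solves the basic equations.

{\bf Step 2.} We construct $\Omega$. For an $(m+1)$-vector $P$ consider the following linear system $\cD P=0$: the contraction of $P$ with each basic equation vanishes, and $P\wedge\Gamma_l=0$ for $l=1,\dots,m$. Its coefficients are polynomials in the $z_e$ and the entries of the $T_e,\wt T_e$. Let $\cD^0(z)$ be its matrix in the free case. This matrix depends only on the discrete graph and on $B$. The nontrivial solutions of $\cD^0P=0$ over $\K$ represent exactly the spaces $\cF$ with $\cG\subset\cF\subset\cN$ and $\dim\cF=m+1$.

Let $L$ have rationally independent entries. We claim that $\cD^0$, with the weights $\beta_I$, satisfies the assumption of Lemma~\ref{lem:Folner} for some $\delta>0$. Otherwise, by~(H1), for each $\delta>0$ one of these spaces $\cF$ has height at most $2\delta$. Let $\cF_\delta$ be the sum of all those with height at most $2\delta$. These sums decrease with $\delta$, so for small $\delta$ they equal a fixed space $\cF_*$ of dimension $m+s$ with $s\geq1$. Proposition~\ref{prop:free} implies $h(\cG)\geq0$. So~(H3) gives $h(\cF_*)\leq2s\delta$ for all small $\delta$. Thus $h(\cF_*)\leq0$, which contradicts Proposition~\ref{prop:free}.

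We define $\Omega$ as the union, over all such $L$, of the open neighbourhoods provided by Lemma~\ref{lem:Folner}.

{\bf Step 3.} Let now $L\in\Omega$, let $\delta$ be the corresponding number, and assume~(i). Then
\begin{align*}
 P=Z^*\wedge\Gamma_1\wedge\dots\wedge\Gamma_m
\end{align*}
solves $\cD P=0$. We show that $P=0$.

Let $\varphi\in PW([-\delta/4,\delta/4])$ vanish at $0$ to an order so high that $\varphi P$ is entire. By~\eqref{eq:growth} and the Paley--Wiener theorem, $y=\varphi P$ belongs to the space $\bigoplus_IPW([-\delta/4,\beta_I\cdot L+\delta/4])$. Let $\chi$ be the indicator function of $\{k\in\R:|k|\geq1\}$. Since $\cD y=0$, Lemma~\ref{lem:Folner} gives
\begin{align}\label{eq:compact}
 \|y\|\leq C\big\|\big(\cD^0(e^{ikL})-\chi(k)\cD(k)\big)y\big\|.
\end{align}
By~\eqref{eq:asymp}, the matrix function on the right is bounded on $\R$ and tends to zero at infinity. Multiplication by such a function is a compact operator from a Paley--Wiener space to $L^2(\R)$. So~\eqref{eq:compact} can hold on a linear space only if that space has finite dimension. But the functions $\varphi$ form a space of infinite dimension. Hence $P=0$.

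{\bf Step 4.} By Step~3, $Z^*$ is a combination of $\Gamma_1,\dots,\Gamma_m$ with meromorphic coefficients. Summing~\eqref{eq:pgauge} over the edges, we find diagonal meromorphic matrices $\phi=I-\xi$ and $\psi=I+\eta$ with
\begin{align*}
 \phi N=\wt N\psi,\qquad\phi_a=\psi_a=1\ \text{ for }a\in B.
\end{align*}
For an edge $e=vw$ this gives $\phi_v/s_e=\psi_w/\wt s_e$ and $\phi_w/s_e=\psi_v/\wt s_e$. As $G$ is connected, no $\phi_v$ or $\psi_v$ vanishes identically, and $\phi_v\psi_v=1$ for all $v$. Therefore
\begin{align*}
 \wt N=\phi N\phi,\qquad\phi_v\phi_w=s_e/\wt s_e.
\end{align*}
Following a path from $B$ to $v$, we see that $\phi_v$ is a quotient of two real entire functions of $\mu$ of order at most $1/2$, and that $\phi_v\to1$ as $\mu\to-\infty$.

Finally, $\wt N_{vv}=\phi_v^2N_{vv}$ shows that $N_{vv}$ and $\wt N_{vv}$ have the same sign almost everywhere on $\R$. Both are negatives of nonconstant meromorphic Herglotz functions. So their zeros and poles are real and simple, the zeros being the sign changes from plus to minus and the poles those from minus to plus. Hence they have the same zeros and poles, and $\phi_v$ has none. By Hadamard's theorem $\phi_v$ is constant, so $\phi_v=1$. Thus $N=\wt N$, which is~(ii).
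\end{proof}

\appendix

\section{Heights of subspaces}\label{app:height}

We adapt some standard notions (cf.~\cite{SV90}) to the field $\K$. Let $L$ have positive, rationally independent entries. For a Laurent polynomial $p\neq0$ put
\begin{align*}
 \log|p|_+=\max n\cdot L,\qquad\log|p|_-=-\min n\cdot L,
\end{align*}
where $n$ runs through the exponents of $p$. For each irreducible Laurent polynomial $\pi$, taken up to units, put $|p|_\pi=(|\pi|_+|\pi|_-)^{-\mathrm{ord}_\pi p}$. These extend to non-archimedean absolute values $|\cdot|_w$ on $\K$, and $\prod_w|p|_w=1$.

Given weights $\beta_i\in\N_0^E$, define
\begin{align*}
 \|Y\|_+=\max_i|z^{-\beta_i}Y_i|_+,\qquad\|Y\|_w=\max_i|Y_i|_w\quad(w\neq+).
\end{align*}
On exterior powers use the same formulas with the weights $\beta_I=\sum_{i\in I}\beta_i$. The \emph{height} of a subspace $\cF$ is $h(\cF)=\sum_w\log\|P\|_w$, where $P$ is the exterior product of a basis. By the product formula it does not depend on the basis. We use the following properties.
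\begin{enumerate}
\item[(H1)] If the coordinates of $P$ are Laurent polynomials, then $h(\cF)\leq\log\|P\|_++\log\|P\|_-$, with equality if they are coprime.
\item[(H2)] A linear map which is isometric for every $w$ preserves the heights of subspaces.
\item[(H3)] If $Y^1,\dots,Y^s$ are linearly independent modulo $\cG$ and $\cF_l=\cG+\K Y^l$, then $h(\cF_1+\dots+\cF_s)\leq\sum_lh(\cF_l)-(s-1)h(\cG)$.
\end{enumerate}

Property~(H1) is immediate. For the others fix $w$. Gaussian elimination with pivots of maximal size shows that each subspace has an orthonormal basis which extends to an orthonormal basis of the whole space. The exterior products of such a basis are again orthonormal. This gives~(H2). If $\Gamma$ represents $\cG$ and bars denote classes modulo $\cG$, it also gives
\begin{align*}
 \frac{\|\Gamma\wedge Y^1\wedge\dots\wedge Y^s\|_w}{\|\Gamma\|_w}=\|\overline Y^1\wedge\dots\wedge\overline Y^s\|_w\leq\prod_l\|\overline Y^l\|_w=\prod_l\frac{\|\Gamma\wedge Y^l\|_w}{\|\Gamma\|_w}.
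\end{align*}
Taking logarithms and summing over $w$ yields~(H3).

\section{Existence of schedules}\label{app:graph}

All graphs here are finite and simple. We say that a vertex set $S$ \emph{anchors} a graph $H$ if, for each vertex $c$, each component of $H-c$ meets $S$. An admissible set anchors $G$. The first two lemmas are variants of results in~\cite{LEC67} and~\cite{CKL72}.

\begin{lemma}\label{lem:order}
If $S$ anchors $H$, then the vertices can be ordered so that each vertex outside $S$ has a smaller and a larger neighbour.
\end{lemma}

\begin{proof}
Order $S$ arbitrarily. By Menger's theorem, a vertex not yet ordered lies on a path which joins two distinct ordered vertices and has no ordered interior vertex. Insert the interior vertices monotonically between the endpoints, and repeat.
\end{proof}

\begin{lemma}\label{lem:Kaugars}
Let $K$ be 2-connected, and let all vertices except possibly $c$ have degree at least three. Then $K-x$ is 2-connected for some $x\neq c$.
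\end{lemma}

\begin{proof}
Assume the contrary. Then for each $x\neq c$ there is a vertex $y$ such that $K-\{x,y\}$ is disconnected, and so has a component $D$ with $c\notin D$. Choose $x,y,D$ with $|D|$ minimal. The degree condition gives $|D|\geq2$. By minimality, the connected graph induced on $D\cup\{y\}$ has no cut vertex.

Choose $x'\in D$ such that $x$ has a neighbour in $D\setminus\{x'\}$. Then a path through $D\setminus\{x'\}$ joins $x$ to $y$. Together with $K-D$ it forms a 2-connected subgraph $K'$ of $K-x'$. If $y'$ is a cut vertex of $K-x'$, then $K'-y'$ lies in one component of $K-\{x',y'\}$. Any other component is a proper subset of $D$, which contradicts minimality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:schedule}]
The reverse of a schedule is a schedule, so it suffices to find one with $\pi_1=\{e_0\}$. We delete edges successively and write $H$ for the current graph. A vertex $v\notin B$ of even degree $2p\geq4$ in $G$ is \emph{pending} if $\deg_Hv>p$, and \emph{critical} if $\deg_Hv=p+1$. Vertices which are not pending are \emph{free}. A \emph{move} deletes the edges of a path whose interior vertices are critical and whose endpoints are not. A move makes its interior vertices free and leaves its pending endpoints pending. A sequence of moves which deletes all edges is a schedule.

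{\bf Step 1.} If the free vertices anchor $H$, then moves can delete all edges of $H$. Indeed, by Lemma~\ref{lem:order} there is an order in which each pending vertex has a smaller and a larger neighbour. It suffices to find a move which preserves this property.

Call a noncritical vertex a \emph{start} if it is free and has a larger neighbour, or is pending and has at least two larger neighbours. The smallest non-isolated vertex is a start. From the largest start follow an increasing path up to the next noncritical vertex $w$. If $w$ is pending, then it is not a start, so it has only one larger neighbour and hence at least two smaller ones. Deleting this path is the required move.

{\bf Step 2.} Initially no vertex is critical, so deleting $e_0=v_1v_2$ is a move. Put $H=G-e_0$. We find further moves after which Step~1 applies.

A \emph{pocket} is a component $D$ of some $H-c$ which contains no free vertex. Since $B$ anchors $G$, a pocket contains one endpoint of $e_0$, and the other endpoint lies outside $D\cup\{c\}$. For the same reason $c$ has a neighbour in $D$.

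If $v_i$ lies in a pocket, let $D_i$ be a minimal such pocket, let $c_i$ be its separating vertex, and let $K_i$ be the subgraph of $H$ induced on $D_i\cup\{c_i\}$. The vertices of $D_i$ have degree at least three in $K_i$. By minimality $K_i$ is 2-connected, and so it is a block of $H$. If both $K_1$ and $K_2$ exist, they are distinct and can share only the vertex $c_1=c_2$.

There is a path from $c_i$ to $B$ in $G-v_i$. It is a path in $H$, and it avoids $D_1$ and $D_2$, since it can neither end in a pocket nor cross one. In particular, a shared vertex $c_1=c_2$ which is pending has degree at least five, and thus at least six.

By Lemma~\ref{lem:Kaugars} there is $x_i\in D_i$ such that $K_i-x_i$ is 2-connected. Choose a neighbour $x_i'\in D_i$ of $x_i$, taking $x_i'=v_i$ if $v_i$ is a neighbour. Keeping the edge $x_ix_i'$, delete single edges at $x_i$ until $x_i$ is critical, and then a path of two edges through $x_i$. These are moves. Indeed, each other endpoint involved still has its full degree when its edge is deleted, except possibly a shared vertex $c_1=c_2$. That vertex has lost at most one edge, so it is not critical either. Call the resulting graph $H'$; in it the vertices $x_i$ are free.

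Suppose that a component $D$ of some $H'-c$ contains no free vertex. If $D$ meets some $K_i$, then it contains the connected graph $K_i-\{x_i,c\}$. As $x_i\notin D$ and the edge $x_ix_i'$ was kept, we must have $c\in\{x_i,x_i'\}\subset D_i$. Then $c_i\in D$, and the path from $c_i$ to $B$ found above gives a contradiction. So $D$ meets no $K_i$. Its vertices then have the same neighbours in $H'$ as in $H$, and $D$ is a pocket. But then it contains some $v_i$, which belongs to $K_i$, again a contradiction. Hence the free vertices anchor $H'$, and Step~1 completes the proof.
\end{proof}

\end{document}
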